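\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title{An Elementary Analysis of the Termination Time of the
Hegselmann-Krause Model in Finite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the synchronous Hegselmann-Krause dynamics with $n$ agents and a
common confidence bound. Etesami and Ba\c{s}ar proved that these dynamics
terminate within $n^8+n$ steps in every dimension, and Martinsson lowered the
bound to $O(n^4)$. Both arguments rest on estimates of a spectral gap. We give a
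short, self-contained proof that the termination time is at most $n^4$, using
only the triangle and Cauchy-Schwarz inequalities. We first rewrite the update
rule as an identity between the sum and the difference of two consecutive
opinion profiles. Paired with the displacements of the agents, this identity
gives the decrease of the standard Lyapunov function. Summed over a half-space,
it shows that the decrease can be small only if every agent merges with all of
its neighbors. Finally, we apply the same argument to agents who communicate
over a fixed social network.
\end{abstract}

\section{Introduction}

Models of opinion formation seek to explain how repeated local exchanges lead a
group either to agreement or to lasting division. The bounded confidence model
of Hegselmann and Krause \cite{HK} produces both outcomes from a single rule,
and it also serves as a rendezvous protocol for mobile robots \cite{MBCF}. We
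refer to \cite{survey} for a survey.

In this model, each of $n$ agents holds an opinion in $\R^d$ and repeatedly
replaces it by the average of the opinions within distance $\epsilon$ of its
own. We study the \emph{synchronous homogeneous} version, in which all agents
update at once and share the same $\epsilon$. These dynamics stop after finitely
many steps, and the question is how many steps may be needed. The difficulty is
that the network of interactions changes with the opinions.

For $d=1$, the worst-case termination time is $O(n^3)$ \cite{BBCN,MT} and
$\Omega(n^2)$ \cite{WH}. For general $d$, Bhattacharyya et al.\ \cite{BBCN}
obtained $O(n^{10}d^2)$ by projecting the opinions on a direction chosen through
a volume argument. Etesami and Ba\c{s}ar \cite{EB} proved the dimension-free
bound $n^8+n$ by means of the Courant-Fischer formula and Cheeger's inequality.
Martinsson \cite{Mar} then obtained $O(n^4)$, which remains the best bound known
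to us (see also the recent account in \cite{HKLS}); his proof is also the
shortest that we know. It compares the decrease of a Lyapunov function with the
spectrum of the random walk on the communication graph, quotes a bound on the
spectral gap in terms of the diameter of that graph, and cancels the diameter by
a further estimate along shortest paths.

In this work, we prove the bound $n^4$, and hence the termination theorem of
\cite{EB}, without quoting any earlier result. The proof needs no eigenvalues,
paths, connected components, or generic directions. Three of its ingredients
come from earlier work. The Lyapunov function and its decrease
(Lemma~\ref{lem:lyapunov}) are due to Roozbehani, Megretski, and Frazzoli
\cite{RMF}. Counting separately the steps at which agents merge goes back to
\cite{BBCN}, and is also done in \cite{EB,Mar}. Summing the update rule over a
half-space is the device by which Berenbrink et al.\ \cite{BHKLRS} analyze the
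asynchronous model. The new step is to apply that device to the sum
$x(t)+x(t+1)$ of two consecutive profiles, rather than to $x(t)$. For this sum
the update rule takes a form (Lemma~\ref{lem:identity}) that replaces the whole
spectral argument and also yields Lemma~\ref{lem:lyapunov} in a few lines.

Section~\ref{sec:model} defines the dynamics. Section~\ref{sec:prelim} derives
the identity and the decrease of the Lyapunov function, and
Section~\ref{sec:main} bounds the termination time.
Section~\ref{sec:discussion} discusses an extension and the limits of the
method, and Section~\ref{sec:conclusion} concludes.

\textbf{Notations}: We write $[n]=\{1,\ldots,n\}$. The Euclidean inner product
and norm on $\R^d$ are $\ip{\cdot}{\cdot}$ and $\|\cdot\|$, and $|S|$ is the
number of elements of a set $S$.

\section{Hegselmann-Krause Dynamics}\label{sec:model}

At time $t=0,1,2,\ldots$, agent $i\in[n]$ has an opinion $x_i(t)\in\R^d$, and
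the list $x(t)$ of all opinions is the \emph{profile}. Given a confidence bound
$\epsilon>0$, the \emph{neighbors} of agent $i$ form the set
\[
\N_i(t)=\{j\in[n] : \|x_i(t)-x_j(t)\|\le\epsilon\},
\]
and the opinions evolve by
\begin{equation}\label{eq:update}
x_i(t+1)=\frac{1}{|\N_i(t)|}\sum_{j\in\N_i(t)}x_j(t).
\end{equation}
Dividing all opinions by $\epsilon$, we may and do assume that $\epsilon=1$.

\begin{definition}
The profile $x(t)$ is a \emph{steady state} if $x(t+1)=x(t)$, in which case it
never changes again. The \emph{termination time} $T_n$ is the supremum, over all
dimensions $d$ and all initial profiles, of the first time at which the profile
is a steady state.
\end{definition}

\begin{definition}
The \emph{communication graph} at time $t$ is the set of ordered pairs
$\E(t)=\{(i,j): j\in\N_i(t)\}$. It contains every pair $(i,i)$, and it is
\emph{symmetric}: it contains $(j,i)$ whenever it contains $(i,j)$.
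\end{definition}

\section{Preliminary Results}\label{sec:prelim}

We look at one step of the dynamics at a time. For a fixed $t$, we write
$x_i=x_i(t)$ and $x_i^+=x_i(t+1)$, omit $t$ from $\N_i$ and $\E$, and set
\[
v_i=x_i^+-x_i,\qquad y_i=x_i^++x_i .
\]
Since $y_j-v_j=2x_j$ and $y_i+v_i=2x_i^+$, all $i,j$ satisfy
\begin{equation}\label{eq:pair}
2(x_j-x_i^+)=(y_j-y_i)-(v_i+v_j).
\end{equation}

\begin{lemma}\label{lem:identity}
For every agent $i$,
\begin{equation}\label{eq:identity}
\sum_{j\in\N_i}(y_j-y_i)=\sum_{j\in\N_i}(v_i+v_j).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:update}, the left side of \eqref{eq:pair} sums to zero over
$j\in\N_i$.
\end{proof}

The next lemma is the known Lyapunov inequality of \cite{RMF} (see also
\cite[Sec.~4]{BBCN}), which we derive from \eqref{eq:identity}.

\begin{lemma}\label{lem:lyapunov}
Let $V(t)=\sum_{i,j\in[n]}\min\{\|x_i(t)-x_j(t)\|^2,1\}$. Then
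\[
V(t)-V(t+1)\ge\sum_{(i,j)\in\E}\|v_i+v_j\|^2 .
\]
\end{lemma}
\begin{proof}
A pair outside $\E$ contributes $1$ to $V(t)$, so its contribution cannot grow.
The contribution of a pair $(i,j)\in\E$ falls by at least
\[
\|x_i-x_j\|^2-\|x_i^+-x_j^+\|^2=\ip{v_i-v_j}{y_j-y_i}.
\]
Using in turn the symmetry of $\E$, the identity \eqref{eq:identity}, and the
symmetry again, we obtain
\begin{align*}
\sum_{(i,j)\in\E}\ip{v_i-v_j}{y_j-y_i}
&=2\sum_{(i,j)\in\E}\ip{v_i}{y_j-y_i}\\
&=2\sum_{(i,j)\in\E}\ip{v_i}{v_i+v_j}\\
&=\sum_{(i,j)\in\E}\|v_i+v_j\|^2. \qedhere
\end{align*}
\end{proof}

\section{Termination of the Synchronous Multidimensional Dynamics}
\label{sec:main}

We measure the size of the step at time $t$ by
\[
W=W(t)=\sum_{(i,j)\in\E}\|v_i+v_j\| .
\]
Lemma~\ref{lem:lyapunov} and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:drop}
V(t)-V(t+1)\ge \frac{W^2}{|\E|}\ge\frac{W^2}{n^2}.
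\end{equation}
The following lemma shows that the same quantity controls the size of every
neighborhood.

\begin{lemma}\label{lem:ball}
If $b\in\N_a$, then $\|x_b-x_a^+\|\le W/2$.
\end{lemma}
\begin{proof}
Let $u=y_b-y_a$. By \eqref{eq:pair}, it suffices to show that
$\|u\|+\|v_a+v_b\|\le W$. This is clear if $u=0$. Otherwise, the set
\[
S=\{i\in[n]:\ip{u}{y_i}\le\ip{u}{y_a}\}
\]
contains $a$ but not $b$. Take the inner product of \eqref{eq:identity} with $u$
and sum over $i\in S$:
\[
\sum_{i\in S}\sum_{j\in\N_i}\ip{u}{y_j-y_i}
=\sum_{i\in S}\sum_{j\in\N_i}\ip{u}{v_i+v_j}.
\]
On the left, the terms with $j\in S$ cancel by symmetry. The terms with
$j\notin S$ are positive, and the one with $(i,j)=(a,b)$ equals $\|u\|^2$. On
the right, the pair $(b,a)\in\E$ does not occur, so the sum is at most
$\|u\|\,(W-\|v_a+v_b\|)$. Hence $\|u\|\le W-\|v_a+v_b\|$.
\end{proof}

\begin{theorem}\label{thm:main}
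In every dimension, the synchronous Hegselmann-Krause dynamics with $n$ agents
reach a steady state within $n^4$ steps. In particular, $T_n\le n^4\le n^8+n$.
\end{theorem}
\begin{proof}
We count the times $t$ at which $x(t)$ is not a steady state, in two cases.
\begin{itemize}
\item $W(t)>1$. By \eqref{eq:drop}, $V$ falls by more than $1/n^2$. Since $V$
never increases and $0\le V\le n(n-1)$, there are at most $n^3(n-1)$ such times.

\item $W(t)\le1$. By Lemma~\ref{lem:ball}, the neighbors of any agent lie in a
ball of diameter $1$, so they are neighbors of one another. Thus $j\in\N_i$
implies $\N_i\subseteq\N_j$, and by symmetry $\N_i=\N_j$, so that $x_i^+=x_j^+$.
As $x(t)$ is not a steady state, some two neighbors have different opinions, and
they now merge. Agents with equal opinions never separate, so the number of
distinct opinions never increases, and at this step it decreases. There are at
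most $n-1$ such times.
\end{itemize}
Altogether, $T_n\le n^3(n-1)+n-1\le n^4$.
\end{proof}

\begin{remark}
Applied to the opinions themselves, the half-space argument shows that
$\sum_i|\N_i|\,\|v_i\|$ is at least twice the largest distance between two
neighbors; this is the estimate of \cite{BHKLRS}. Combined with the terms $i=j$
of Lemma~\ref{lem:lyapunov}, which are the only ones used in \cite{BBCN,EB}, it
leads to a termination time of $O(n^5)$. Passing from $x_i$ to $y_i$ saves a
factor of $n$, because the right side of \eqref{eq:identity} consists of exactly
the vectors that appear in Lemma~\ref{lem:lyapunov}.
\end{remark}

\section{Discussion}\label{sec:discussion}

The argument also applies when only acquainted agents may interact. Fix a
symmetric set $\mathcal H\subseteq[n]^2$ of $m$ ordered pairs that contains
every $(i,i)$, and keep in $\N_i(t)$ only those $j$ with $(i,j)\in\mathcal H$.
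These dynamics need not terminate, but Bhattacharyya and Shiragur \cite{BS}
showed by the spectral method that only $O(n^5(\epsilon/\delta)^2)$ steps have
two neighbors more than $\delta$ apart. The lemmas above give a smaller bound.

\begin{proposition}
For every $\delta>0$, the dynamics restricted to $\mathcal H$ have at most
$m^2(\epsilon/\delta)^2\le n^4(\epsilon/\delta)^2$ times at which some two
neighbors are more than $\delta$ apart.
\end{proposition}
\begin{proof}
Rescale so that $\epsilon=1$, and restrict the sum defining $V$ to the pairs in
$\mathcal H$, so that $0\le V\le m$. The proofs of
Lemmas~\ref{lem:identity}--\ref{lem:ball} are unchanged. If $b\in\N_a$ and
$\|x_a-x_b\|>\delta$, then $W>\delta$, because both $x_a$ and $x_b$ lie within
$W/2$ of $x_a^+$. Hence $V$ falls by at least $W^2/|\E|>\delta^2/m$, which can
happen at most $m^2/\delta^2$ times.
\end{proof}

For the unrestricted model, Theorem~\ref{thm:main} matches the order of
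Martinsson's bound and does not improve on it. As observed in \cite{Mar}, the
configurations of \cite{WH} lose only $\Theta(n^{-2})$ of $V$ per step for
$\Theta(n^2)$ steps. A smaller exponent therefore cannot come from a better
uniform lower bound on the decrease of $V$ in a single step.

\section{Conclusion}\label{sec:conclusion}

We showed that the synchronous homogeneous Hegselmann-Krause dynamics terminate
within $n^4$ steps in every dimension. The proof uses one identity twice: once
to bound the decrease of the Lyapunov function from below, and once to bound the
size of the neighborhoods from above. Whether the true order of $T_n$ is $n^2$,
$n^4$, or something in between remains open.

\begin{thebibliography}{99}

\bibitem{HK}
R.~Hegselmann and U.~Krause, ``Opinion dynamics and bounded confidence: models,
analysis, and simulation,'' \emph{J. Artificial Societies and Social
Simulation}, vol.~5, no.~3, 2002.

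\bibitem{MBCF}
S.~Mart\'{\i}nez, F.~Bullo, J.~Cort\'es, and E.~Frazzoli, ``On synchronous
robotic networks, Part II: Time complexity of rendezvous and deployment
algorithms,'' \emph{IEEE Trans. Automat. Control}, vol.~52, no.~12,
pp.~2214--2226, 2007.

\bibitem{survey}
C.~Bernardo, C.~Altafini, A.~Proskurnikov, and F.~Vasca, ``Bounded confidence
opinion dynamics: A survey,'' \emph{Automatica}, vol.~159, art.~111302, 2024.

\bibitem{BBCN}
A.~Bhattacharyya, M.~Braverman, B.~Chazelle, and H.~L. Nguyen, ``On the
convergence of the Hegselmann-Krause system,'' in \emph{Proc. 4th Innovations in
Theoretical Computer Science Conf.}, 2013, pp.~61--66; arXiv:1211.1909.

\bibitem{MT}
S.~Mohajer and B.~Touri, ``On convergence rate of scalar Hegselmann-Krause
dynamics,'' in \emph{Proc. American Control Conf.}, 2013; arXiv:1211.4189.

\bibitem{WH}
E.~Wedin and P.~Hegarty, ``A quadratic lower bound for the convergence rate in
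the one-dimensional Hegselmann-Krause bounded confidence dynamics,''
\emph{Discrete Comput. Geom.}, vol.~53, no.~2, pp.~478--486, 2015.

\bibitem{EB}
S.~R. Etesami and T.~Ba\c{s}ar, ``Game-theoretic analysis of the
Hegselmann-Krause model for opinion dynamics in finite dimensions,'' \emph{IEEE
Trans. Automat. Control}, vol.~60, no.~7, 2015; arXiv:1412.6546.

\bibitem{Mar}
A.~Martinsson, ``An improved energy argument for the Hegselmann-Krause model,''
\emph{J. Difference Equ. Appl.}, vol.~22, 2016; arXiv:1501.02183.

\bibitem{HKLS}
M.~Hoefer, T.~Koglin, J.~Lindner, and J.~Schramek, ``Ordinal Hegselmann-Krause
systems,'' arXiv:2611.24449, 2026.

\bibitem{RMF}
M.~Roozbehani, A.~Megretski, and E.~Frazzoli, ``Lyapunov analysis of
quadratically symmetric neighborhood consensus algorithms,'' in \emph{Proc. IEEE
Conf. Decision and Control}, 2008, pp.~2252--2257.

\bibitem{BHKLRS}
P.~Berenbrink, M.~Hoefer, D.~Kaaser, P.~Lenzner, M.~Rau, and D.~Schmand,
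``Asynchronous opinion dynamics in social networks,'' \emph{Distributed
Computing}, 2024; arXiv:2201.12923.

\bibitem{BS}
A.~Bhattacharyya and K.~Shiragur, ``How friends and non-determinism affect
opinion dynamics,'' in \emph{Proc. IEEE Conf. Decision and Control}, 2015;
arXiv:1503.01720.

\end{thebibliography}

\end{document}
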